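\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cf}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\numberwithin{equation}{section}

\begin{document}

\title[Algebraic Cameron-Liebler line classes]{Classification of algebraic Cameron-Liebler line classes with parameter $x\le(\frac12-\varepsilon)q^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cameron-Liebler line class, cubic surface, definable set, monodromy}

\begin{abstract}
Feng, Momihara, Rodgers, Xiang and Zou constructed Cameron-Liebler line classes in $\PG(3,q)$ with parameter $(q+1)^2/3$. We prove that, in large characteristic, these are essentially the only nontrivial classes with parameter $x\le(\frac12-\varepsilon)q^2$ that admit an algebraic description. The theorem covers every class that agrees, outside a small proportion of the lines, with a set defined by a formula of bounded length. It also covers every class invariant under a definable group with large orbits. Hence the limits of $x/q^2$ along algebraic families of growing characteristic are exactly $0,\frac13,\frac12,\frac23$ and $1$. We also describe the classes with parameter $(q+1)^2/3$ in terms of a cubic surface and its tangent planes.
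\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power. A {\it spread} of $\PG(3,q)$ is a partition of the point set into lines. A set $\cl$ of lines is a {\it Cameron-Liebler line class with parameter $x$} if every spread has exactly $x$ lines in $\cl$. The empty set, the lines through a point, the lines in a plane, and the union of the last two for a non-incident point and plane are such classes. They and their complements are called {\it trivial}. Complementation replaces $x$ by $q^2+1-x$, so one usually assumes that $x\le(q^2+1)/2$.

These objects arose in the work of Cameron and Liebler \cite{CL} on orbits of collineation groups, and were studied systematically by Penttila \cite{Pen}. They are the tight sets of the Klein quadric, and also the Boolean degree one functions on the lines of $\PG(3,q)$; see \cite{FI,Ihr}.

The main question about them is which parameters occur. Gavrilyuk and Metsch \cite{GMe} found a necessary congruence modulo $q+1$, and Metsch \cite{Met} proved that a nontrivial class has $x$ of order at least $q^{4/3}$. Xiang, Yan and Zou \cite{XYZ2} recently improved this to $x>0.19(q+1)^2$. In the other direction, the infinite families of \cite{BD,CP,DDMR,FMX,GMP,XYZ1} all have $x/q^2\to\frac12$. The one published exception is the family of Feng, Momihara, Rodgers, Xiang and Zou \cite{FMRXZ}, which has $x=(q+1)^2/3$ for $q\equiv2\pmod 3$. These results leave open whether any ratio between $0.19$ and $\frac12$, other than $\frac13$, is the limit of a family.

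In this paper we settle that question for algebraic families in large characteristic, and we determine the classes as well as their parameters. Suppose that a nontrivial class with $x\le(\frac12-\varepsilon)q^2$ is defined by a first-order formula of bounded length. Such a formula may use polynomial equations, traces, norms, power residues and numbers of roots of polynomials of bounded degree, with arbitrary constants from $\F_q$. We show that $q\equiv2\pmod 3$ and that the class is the one of \cite{FMRXZ}, possibly enlarged by the lines through one point and the lines in one plane. The conclusion remains true if the formula is wrong on a small positive proportion of all lines. It also holds for classes obtained by prescribing a definable group with large orbits, however the line orbits are chosen. The precise statement is Theorem~\ref{main}. We do not obtain the classification for arbitrary classes or in small characteristic.

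Here is an outline of the proof. When $x/q^2$ stays away from $\frac12$, a quadratic identity expresses the class through the points and planes of exceptional degree. Under our hypotheses these lie on algebraic surfaces. Chebotarev's theorem then turns the problem into one about two-valued class functions on monodromy groups. The ramification along tangent lines separates the surfaces from each other, except that each surface stays coupled to its dual. An argument with derangements leaves only the cubic $X_1X_2X_3=X_0^3$, and a rigidity statement converts this asymptotic information into an equality of line sets. Our use of ultraproducts follows Tao \cite{Tao}. For the method of studying linear sections through monodromy, see Entin \cite{Ent}.

Section~2 collects the background. In Section~3 we give a geometric description of the classes of \cite{FMRXZ} and state the main theorem, which is proved in Section~4. The proof of the rigidity statement is postponed to the Appendix.

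\section{Preliminaries}

\subsection{Weights of points and planes}

For a function $y$ on points, put $Ry(\ell)=\sum_{P\in\ell}y(P)$ and $\|y\|^2=\sum_Py(P)^2$. For a function $y$ on planes, put $R^*y(\ell)=\sum_{\pi\supset\ell}y(\pi)$. We write $\E$ for the average over all lines. The {\it weights} of a function $h$ on lines are
\[
w(P)=\frac1{q^2+q}\sum_{\ell\ni P}(h(\ell)-\E h),\qquad
w^*(\pi)=\frac1{q^2+q}\sum_{\ell\subset\pi}(h(\ell)-\E h).
\]
The weights of a set of lines are those of its characteristic function. Up to $O(q^{-2})$, the weight of $P$ is then the proportion of the lines through $P$ that belong to the set, minus the density of the set.

If $\sum_Py(P)=0$, then $\sum_\ell (Ry)^2=(q^2+q)\|y\|^2$. Hence, for arbitrary $y$ and $h$,
\begin{equation}\label{var}
\E(Ry-\E Ry)^2\le q^{-2}\|y\|^2,\qquad \|w\|^2\le q^{-2}\sum_\ell h(\ell)^2,
\end{equation}
and dually. We say that $h$ has {\it degree one} if it is of the form $Ry$, or equivalently of the form $R^*y$. In that case $g=h-\E h$ satisfies
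\[
g=Rw=R^*w^*,\qquad \sum_{P\in\pi}w(P)=q\,w^*(\pi),\qquad \|w\|^2=\|w^*\|^2=\frac{\sum_\ell g(\ell)^2}{q^2+q}.
\]

\begin{result}[\cite{CL,Pen}]
A set of lines is a Cameron-Liebler line class if and only if its characteristic function has degree one. Its density is then $x/(q^2+1)$.
\end{result}

\begin{result}[{\cite[Theorem 1.1]{XYZ2}}]\label{quad}
A nontrivial Cameron-Liebler line class has $x>0.19(q+1)^2$.
\end{result}

We write $\ell\sim m$ if the lines $\ell$ and $m$ meet in exactly one point. Identity \eqref{key} below is a form of the pattern identities of Gavrilyuk and Mogilnykh \cite{GMo}; compare \cite[Result 2.1]{XYZ2}.

\begin{lemma}
Let $g$ have degree one and mean zero, with weights $w,w^*$. For every plane $\pi$ and every line $m$,
\begin{align}
\sum_{\ell\subset\pi}g(\ell)^2&=q^2w^*(\pi)^2+q\sum_{P\in\pi}w(P)^2,\label{plane}\\
\sum_{\ell\sim m}g(\ell)^2+(q+1)g(m)^2&=q^2\big(R(w^2)+R^*(w^{*2})\big)(m)+q\|w\|^2.\label{complex}
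\end{align}
If $w,w^*$ are the weights of a Cameron-Liebler line class with characteristic function $\chi$ and density $\rho$, then on every line
\begin{equation}\label{key}
R(w^2)+R^*(w^{*2})=\rho+(1-2\rho)\chi+O(1/q).
\end{equation}
In particular, the left side of \eqref{key} is at most $1+O(1/q)$.
\end{lemma}

\begin{proof}
Expanding $(Rw)^2$ gives \eqref{plane}, and summing over the planes through $m$ gives \eqref{complex}. Summing $g$ in the same way gives $\sum_{\ell\sim m}g(\ell)=(q^2-1)g(m)$. For $g=\chi-\rho$ we have $g^2=(1-2\rho)g+\rho(1-\rho)$ and $\|w\|^2=\rho(1-\rho)q^2+O(1)$. There are $q(q+1)^2$ lines $\ell\sim m$. Substituting in \eqref{complex} yields \eqref{key}.
\end{proof}

\subsection{Definable sets over finite fields}

A subset of $\F_q^k$ has {\it complexity at most $M$} if it is defined by a first-order formula of length at most $M$ in the language of rings, with parameters from $\F_q$. We apply this notion to sets of points, planes, lines and projectivities through their homogeneous coordinates.

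Consider a sequence of finite fields $\F_q$ whose characteristics tend to infinity. Fix a nonprincipal ultrafilter, and let $F$ be the ultraproduct, a field of characteristic zero. Limits and the symbols $o$ and $O$ are taken along the ultrafilter, and we suppress the index of the sequence. A definable set over $F$ is the same as a sequence of sets of bounded complexity. The word {\it general} means ``in a suitable dense Zariski open set''.

\begin{result}\label{def}
Let $Z$ be an absolutely irreducible variety of dimension $e$ over $F$.
\begin{enumerate}[(i)]
\item {\rm(\cite{CDM})} A definable subset of $Z(F)$ has $\lambda q^e+O(q^{e-1/2})$ elements for some rational number $\lambda$. We have $\lambda>0$ if and only if the subset is Zariski dense, and $\lambda=1$ for $Z(F)$ itself. In a definable family the estimate is uniform, and $\lambda$ is a definable function of the parameter with finitely many values.
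\item {\rm(Galois stratification; \cite{FS}, \cite[Chapter 30]{FJ})} For a definable function on $Z(F)$ with finitely many values, there is a connected finite \'etale Galois cover of a dense open set $U\subseteq Z$ such that the value at a point of $U(F)$ depends only on its Frobenius class.
\item {\rm(Chebotarev; see \cite[Section 4]{Ent})} Let such a cover have Galois group $\Gamma$ and geometric Galois group $\Gamma^0$. The Frobenius classes of the points of $U(F)$ lie in one coset $\Gamma^1$ of $\Gamma^0$, and they are equidistributed in $\Gamma^1$.
\end{enumerate}
\end{result}

It follows from (i) that a definable set of $O(q^2)$ points lies, apart from $O(q)$ points, on finitely many absolutely irreducible surfaces over $F$.

\subsection{Surfaces and their duals}

We work here over an algebraically closed field of characteristic zero. Call an irreducible surface $S\subset\mathbb P^3$ {\it nondegenerate} if its dual variety $S^\vee$ is a surface. Let $T(S)$ be the closure of the set of lines tangent to $S$ at smooth points.

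\begin{result}[{\cite[Chapters 1 and 4]{GKZ}, \cite{Kohn}}]\label{tang}
A degenerate surface is either a plane, or has a curve as its dual and lines as the general fibres of its Gauss map. If $S$ is nondegenerate, then $(S^\vee)^\vee=S$, and $T(S)$ is an irreducible hypersurface in the Grassmannian of lines. Duality identifies $T(S)$ with $T(S^\vee)$. The hypersurface $T(S)$ determines $S$, and it is not the set of lines meeting a curve. A general member of $T(S)$ is simply tangent to $S$ at one point and transversal to $S$ elsewhere.
\end{result}

The last assertions come from the fact that the conormal direction of $T(S)$ at a general line determines the point of contact and the tangent plane.

\begin{result}[Schl\"afli and Cayley \cite{Cay}]\label{cubic}
A cubic surface whose dual is a cubic surface is either ruled with a double line, or projectively equivalent to $X_1X_2X_3=X_0^3$. The latter surface contains exactly three lines, namely $X_i=X_0=0$ for $i=1,2,3$. Its dual is $27\xi_1\xi_2\xi_3+\xi_0^3=0$.
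\end{result}

\section{Cameron-Liebler line classes from a cubic surface}

\subsection{The class $\cf_q$}\label{sec:F}

Let $q\equiv2\pmod3$, and let $\Tr$ and $\Nm$ be the trace and norm from $K=\F_{q^3}$ to $\F_q$. We write points as $(X:X_0)$ and planes as $(\xi:\xi_0)$, with $X,\xi\in K$ and $X_0,\xi_0\in\F_q$. Incidence means $\Tr(\xi X)+\xi_0X_0=0$. Let $O=(0:1)$, and let $\pi_\infty$ be the plane $X_0=0$. The set
\[
S=\{(X:1):\Nm(X)=1\}
\]
is the affine part of a cubic surface. Its tangent planes form the set
\[
S^*=\{(\xi:\xi_0):\xi_0\ne0,\ 27\,\Nm(\xi)+\xi_0^3=0\}.
\]
Both sets have $q^2+q+1$ elements. Put $n=R\mathbf 1_S+R^*\mathbf 1_{S^*}$ and
\[
\cf_q=\{\ell:n(\ell)=4\}.
\]

\begin{result}[{\cite[Lemma 3.3]{FMRXZ}}]\label{onefour}
Let $y\in K$ have trace $0$ and norm $1$, and put $z=y^q-y^{q^2}$. For each $\alpha\in\F_q^*$, the number
\[
\nu_y(\alpha)=|\{\lambda\in\F_q:\Nm(\lambda+z)=\alpha\}|+|\{\lambda\in\F_q:\Nm(\lambda+z)=-27/\alpha\}|
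\]
equals $1$ or $4$.
\end{result}

The class of \cite{FMRXZ} is defined on the Klein quadric $\Tr(uv)=0$ in $K\times K$. It consists of the points $\langle(\mu,\mu^{-1}ry)\rangle$ with $y$ as above, $\Nm(\mu)=1$, $r\in\F_q^*$ and $\nu_y(r^3)=4$.

\begin{proposition}\label{geom}
The function $n$ takes only the values $1$ and $4$. The set $\cf_q$ is the Cameron-Liebler line class with parameter $(q+1)^2/3$ of \cite{FMRXZ}. It has no line through $O$ and no line in $\pi_\infty$.
\end{proposition}

\begin{proof}
Cubing permutes $\F_q$. So a line through $O$ has one point in $S$ and lies in no plane of $S^*$, and dually for a line in $\pi_\infty$.

Any other line $\ell$ has the affine points $B(\lambda+z)$, $\lambda\in\F_q$, where $B,z\in K^*$ and $\Tr(z)=0$. The map $y\mapsto y^q-y^{q^2}$ permutes the trace zero subspace. After rescaling $B$ we may therefore take $z$ as in Result~\ref{onefour}. Put $\alpha=\Nm(B)^{-1}$. The points of $S$ on $\ell$ correspond to the solutions of $\Nm(\lambda+z)=\alpha$.

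The planes through $\ell$ are $(\eta/B:-\Tr(\eta z))$ with $\eta\neq0$ and $\Tr(\eta)=0$. Such a plane is in $S^*$ if and only if $27\,\Nm(\eta)=\Nm(B)\Tr(\eta z)^3$. We have $\Tr(yz)=0$ and $\Tr(yz^2)=-9$. Up to scalars, $\eta$ is $y$ or $y(\lambda+z)$ with $\lambda\in\F_q$. The first choice gives no plane of $S^*$, and the second gives one exactly when $\Nm(\lambda+z)=-27/\alpha$. Thus $n(\ell)=\nu_y(\alpha)\in\{1,4\}$.

Every point and every plane is incident with exactly one line of a spread. So the sum of $n$ over a spread is $2(q^2+q+1)$, and the spread has $(q+1)^2/3$ lines in $\cf_q$.

Finally, the Klein correspondence sends the line joining $(A:1)$ and $(B:0)$ to $\langle(B,A^qB^{q^2}-A^{q^2}B^q)\rangle$. Write $B=\mu s$ with $\Nm(\mu)=1$ and $s\in\F_q^*$. Since $z^q-z^{q^2}=-3y$, the image of $\ell$ is $\langle(\mu,\mu^{-1}ry)\rangle$ with $r=-3s$. As $\nu_y(r^3)=\nu_y(-27/\alpha)=\nu_y(\alpha)$, the two classes coincide.
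\end{proof}

For any point set $S$ and plane set $S^*$ of size $q^2+O(q^{3/2})$, the weights $w_0$ of $(R\mathbf 1_S+R^*\mathbf 1_{S^*})/3$ satisfy
\begin{equation}\label{w0}
3w_0(P)=\mathbf 1_S(P)+q^{-1}|\{\pi\in S^*:P\in\pi\}|-1+O(q^{-1/2}),
\end{equation}
and dually. In the present situation the three lines on the cubic surface are conjugate over $\F_q$. Hence every rational plane other than $\pi_\infty$ meets the surface in an absolutely irreducible curve, which has $q+O(q^{1/2})$ points. The dual statement also holds. We obtain the following fact, which we need only in large characteristic.

\begin{lemma}\label{stars}
For every point $P\ne O$, the proportion of the lines through $P$ that belong to $\cf_q$ is $\frac13+O(q^{-1/2})$ or $\frac23+O(q^{-1/2})$. The same holds for the lines in any plane other than $\pi_\infty$.
\end{lemma}

\subsection{The classification}

The following is the main result of the paper.

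\begin{theorem}\label{main}
For all $M\ge1$ and $\varepsilon>0$ there are $\delta>0$ and $p_0$ with the following property. Let $q$ be a power of a prime $p\ge p_0$, and let $\cl$ be a nontrivial Cameron-Liebler line class in $\PG(3,q)$ with parameter $x\le(\frac12-\varepsilon)q^2$. Assume one of the following.
\begin{enumerate}[(A)]
\item The class $\cl$ differs in at most $\delta q^4$ lines from a set of complexity at most $M$.
\item The class $\cl$ is invariant under a subgroup of $\mathrm{PGL}(4,q)$ of complexity at most $M$. The points in orbits of size less than $q^2/M$ can be covered by $M$ planes and $Mq$ further points, and the dual condition holds for planes.
\end{enumerate}
Then $q\equiv2\pmod3$, and $\cl$ is projectively equivalent to $\cf_q$, possibly together with all lines through $O$, all lines in $\pi_\infty$, or both. In particular, $x-(q+1)^2/3\in\{0,1,2\}$.
\end{theorem}

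Condition (B) holds, for example, for the cyclic group of order $q^2+q+1$ used in \cite{DDMR,FMRXZ,FMX,XYZ1} and for its subgroups of bounded index. By Result~\ref{def}(i), the density of a set of lines of complexity at most $M$ is within $O(q^{-1/2})$ of one of finitely many numbers. Applying the theorem to a class and to its complement gives the next statement.

\begin{corollary}
For every $M$ there are $C$ and $p_0$ such that, in characteristic at least $p_0$, every nontrivial Cameron-Liebler line class of complexity at most $M$ either has $|x-q^2/2|\le Cq^{3/2}$, or is one of the four classes in Theorem~\ref{main}, or is the complement of one of them.
\end{corollary}

The trivial classes, the class $\cf_q$ and the classes of Bruen and Drudge \cite{BD} have bounded complexity. So the limits of $x/q^2$ along sequences of bounded complexity and growing characteristic are exactly $0,\frac13,\frac12,\frac23$ and $1$.

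\section{Proof of the main theorem}

Suppose that the theorem fails for some $M$ and $\varepsilon$. Take a sequence of counterexamples $\cl$ with $\delta\to0$ and $p\to\infty$, and use the conventions of Section~2.2. Let $\chi$ be the characteristic function of $\cl$, let $w,w^*$ be its weights, and put $g=\chi-\E\chi$. From now on $\rho$ denotes the limit of $\E\chi$, and $c=1-2\rho$. By Result~\ref{quad}, we have $0<\rho<\frac12$.

\subsection{The surfaces attached to $\cl$}

\begin{lemma}\label{tame}
There is a finite or countable list of distinct, absolutely irreducible, nondegenerate surfaces $S_i$ over $F$, with nonnegative definable functions $u_i$ on $S_i(F)$ and $v_i$ on $S_i^\vee(F)$, each taking finitely many values, such that
\begin{equation}\label{approx}
\lim_{k\to\infty}\ \lim\ q^{-2}\Big(\big\|w^2-c\sum_{i\le k}u_i\big\|^2+\big\|w^{*2}-c\sum_{i\le k}v_i\big\|^2\Big)=0.
\end{equation}
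Here $u_i$ and $v_i$ are extended by zero. If $u_i$ is nonzero on a Zariski dense set, then $S_i$ is not a ruled cubic.
\end{lemma}

\begin{proof}
We treat points; planes are handled dually.

Assume (A), and let $w_D$ be the weight function of the approximating definable set. By \eqref{var}, $\|w-w_D\|^2=o(q^2)$. By Result~\ref{def}(i), we have $w_D=a+O(q^{-1/2})$ for a definable function $a$ with finitely many values. Since $\|w_D\|^2=O(q^2)$, the support of $a$ has $O(q^2)$ points. It follows that $\|w^2-a^2\|^2=o(q^2)$. We take the surfaces carrying the support of $a$, with the function $a^2/c$ on each of them.

Assume (B). By \eqref{plane}, the points in short orbits contribute $O(q)$ to $\sum w^4$. Order the long orbits by decreasing $|w|$. As $\|w\|^2\le q^2$, we have $w^2\le M/j$ on the $j$th orbit. So the orbits after the $j$th contribute at most $Mq^2/j$ to $\sum w^4$. For fixed $j$, the $j$th orbit is definable and $w$ has a limit $a_j$ on it. If $a_j=0$, the orbit contributes $o(q^2)$. Otherwise it has $O(q^2)$ points, so it lies on finitely many surfaces, apart from $O(q)$ points. By the uniformity in Result~\ref{def}(i), a given surface meets only finitely many orbits in a Zariski dense set. We take all these surfaces, with the values $a_j^2/c$.

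In both cases we keep only surfaces on which the function is nonzero on a Zariski dense set. On such a surface the sum of $w^2$ has order $q^2$. The surface cannot be degenerate or a ruled cubic. Indeed, all but $O(q)$ of its rational points would then lie on $O(q)$ rational lines: a pencil in a plane, the fibres of the Gauss map, or the residual lines in the planes through the double line. By \eqref{key}, the sum of $w^2$ would be $O(q)$.

Finally, let the $S_i$ be the surfaces found for points together with the duals of those found for planes.
\end{proof}

Changing $u_i$ or $v_i$ on a curve does not affect \eqref{approx}. Accordingly, a {\it value} of $u_i$ or $v_i$ will mean a value taken on a Zariski dense set. Put
\[
\Phi_i=Ru_i+R^*v_i,\qquad \mu_i=\bar u_i+\bar v_i,\qquad f_i=\Phi_i-\mu_i,
\]
where $\bar u_i=\lim q^{-2}\sum u_i$ and $\bar v_i=\lim q^{-2}\sum v_i$. By \eqref{var}, \eqref{key} and \eqref{approx},
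\begin{equation}\label{series}
\lim_{k\to\infty}\ \lim\ \E\Big(g-\sum_{i\le k}f_i\Big)^2=0.
\end{equation}
This is the step that requires $c\neq0$.

\subsection{Monodromy}

Choose Galois covers $Y_i$ and $Y_i^*$ of open subsets of $S_i$ and $S_i^\vee$, as in Result~\ref{def}(ii), for $u_i$ and $v_i$. A general line meets $S_i$ in $d_i$ geometric points, which we call {\it sheets}. It lies in $d_i^*$ planes of $S_i^\vee$, which we call {\it dual sheets}. The fibres of $Y_i$ over the sheets and of $Y_i^*$ over the dual sheets form a finite \'etale cover of an open subset of the Grassmannian. Let $\Gamma_i$ be its Galois group, with $\Gamma_i^0$ and $\Gamma_i^1$ as in Result~\ref{def}(iii).

If $\gamma\in\Gamma_i^1$ fixes a sheet, then it acts on the fibre over that sheet as a Frobenius element, and so it determines a value of $u_i$. The same applies to dual sheets. Let $\Phi_i(\gamma)$ be the sum of these values over all fixed sheets and fixed dual sheets. For a general rational line $\ell$ with Frobenius element $\gamma$, we have $\Phi_i(\ell)=\Phi_i(\gamma)$.

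Let $\tau$ generate an inertia group along $T(S_i)$. By Result~\ref{tang}, a general line of $T(S_i)$ is transversal to every other $S_j$ and avoids any given curve, and the dual statements hold too. Hence $\tau$ is an involution. It interchanges two sheets and two dual sheets, and it acts trivially on the fibres over all the others.

Let $N_i$ be the subgroup generated by the $\Gamma_i^0$-conjugates of $\tau$. It is normal in $\Gamma_i$. In the joint Galois group of the covers with indices at most $k$, the inertia groups along $T(S_i)$ act trivially on the covers with index $j\ne i$. So $N_1,\dots,N_k$ embed in the joint group as commuting normal subgroups, and $f_j$ is constant on the cosets of $N_i$ for $j\neq i$. Below, a {\it coset} of $N_i$ always means one consisting of Frobenius elements.

\begin{lemma}\label{two}
Let $r,s$ be distinct sheets. Some conjugate of $\tau$ interchanges them. Every element of the geometric monodromy group of the fibre over $r$ is induced by an element of $N_i$ that fixes all sheets and acts trivially on the fibres over the sheets other than $r$ and $s$. The dual statements also hold, and $f_i$ has mean zero on every coset of $N_i$.
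\end{lemma}

\begin{proof}
Let $Y$ be a geometric component of $Y_i$. The variety $Y\times Y$ is irreducible, and a general pair of its points determines a line. Hence $\Gamma_i^0$ is transitive on the pairs $(y,y')$ of points of $Y$ lying over distinct sheets. So each such pair is interchanged by a conjugate $\tau_{y,y'}$ of $\tau$. Take $y$ over $s$ and $y',y''$ over $r$. Then $\tau_{y,y'}\tau_{y,y''}$ fixes all sheets and sends $y''$ to $y'$. The action on a fibre commutes with the deck transformations, so it is determined by the image of one point. This proves the first assertions.

In a coset of $N_i$, a proportion $1/d_i$ of the elements fix a given sheet. Their actions on its fibre are equidistributed among the Frobenius elements of $Y_i$. So the sheets contribute $\bar u_i$ to the mean of $\Phi_i$, and likewise the dual sheets contribute $\bar v_i$.
\end{proof}

Call a coset of $N_i$ {\it active} if $f_i$ does not vanish identically on it.

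\begin{lemma}\label{active}
On an active coset of $N_i$, the function $f_i$ takes only the values $-\rho$ and $1-\rho$. Among the lines whose Frobenius class meets an active coset, all but $o(q^4)$ satisfy $\chi=f_i+\rho$.
\end{lemma}

\begin{proof}
Put $h_k=\sum_{i\le k}f_i$ and $r_k=h_k^2-ch_k-\rho(1-\rho)$. Since $g^2=cg+\rho(1-\rho)+o(1)$, it follows from \eqref{series} and Result~\ref{def}(iii) that the mean of $|r_k|$ over the Frobenius coset of the joint group tends to $0$ as $k\to\infty$.

Let $A_i$ denote averaging over the cosets of $N_i$. These operators commute, and $A_if_i=0$ by Lemma~\ref{two}. For distinct $i,j\le k$ we therefore have
\[
(1-A_i)(1-A_j)r_k=2f_if_j.
\]
Letting $k\to\infty$ gives $f_if_j=0$.

Consider a coset of $N_i$ on which $f_i$ is somewhere nonzero. Each $f_j$ with $j\ne i$ is constant on this coset, so it vanishes there. Hence $h_k=f_i$ on the coset for all $k\ge i$. Both assertions now follow from \eqref{series}.
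\end{proof}

Since $\E g^2\to\rho(1-\rho)>0$, some $f_i$ is not identically zero. We fix this index and drop it from the notation. Put $\kappa=\mu-\rho$, so that $\kappa+1>0$. Then
\begin{equation}\label{values}
\Phi\in\{\kappa,\kappa+1\}\ \text{on active cosets},\qquad \Phi=\mu\ \text{on all other cosets}.
\end{equation}

\begin{proposition}\label{struct}
We have $\rho=\frac13$ and $d=d^*=3$, and the only value of $u$ and of $v$ is $\frac13$. Every element of $\Gamma^1$ permutes the sheets and the dual sheets with opposite signs. All but $o(q^4)$ lines satisfy $\chi=\Phi-\frac13$.
\end{proposition}

\begin{proof}
We begin with two observations.

(a) {\it If $\Phi$ takes every value of $u$ on some coset, and $\bar v>0$, then that coset is active and $u$ has the single value $\kappa$.} If the coset were not active, then $u$ would have the single value $\mu=\bar u+\bar v>\bar u$, which is absurd. So the values of $u$ lie in $\{\kappa,\kappa+1\}$. The line through a general pair of points of $S$ is a general line. Hence twice the largest value of $u$ is at most $\kappa+1$, and the value $\kappa+1$ does not occur.

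(b) {\it Some coset contains no zero of $\Phi$.} Suppose otherwise. Since $\mu>0$, every coset is active and $\kappa=0$. Thus $\Phi\in\{0,1\}$ on general lines, and $\chi=\Phi$ on all but $o(q^4)$ lines. By duality we may assume that $\bar u>0$. Let $P$ be a general point of $S$ with $u(P)>0$. Then $\Phi=1$ on all but $O(q)$ lines through $P$. So the set $\{\Phi=1\}$ has weight $1-\rho+o(1)$ at $P$. By \eqref{var}, the same is true of $\cl$ for all but $o(q^2)$ of these points. Now \eqref{approx} shows that $u$ has the value $(1-\rho)^2/c>1$, contrary to $\Phi\le1$.

The group $N$ induces the full symmetric group on the sheets and on the dual sheets. By (b), we therefore have $\bar u>0$ and $\bar v>0$. Moreover, some coset contains no element that is a derangement on both sides.

Let $H$ be the image of $N$ in $\Sym(d)\times\Sym(d^*)$. It is generated by pairs of transpositions. By Goursat's lemma, $H$ is a fibre product over a common quotient $Q$ with $|Q|\ge2$.

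Suppose that $|Q|>2$. Then $Q$ has trivial centre. As $\Gamma$ normalizes $H$, every coset has image $H$. If $Q=\Sym(d)=\Sym(d^*)$, then $H$ is diagonal, because an isomorphism preserving transpositions is inner. If $d=d^*=4$ and $Q=\Sym(3)$, then $H$ contains a pair of $4$-cycles. In both cases $H$ contains a pair of derangements. This leaves $\{d,d^*\}=\{3,4\}$ with $Q=\Sym(3)$.

Suppose that $|Q|=2$. The image of a coset then consists of all pairs with equal signs or of all pairs with opposite signs. In degree at least $4$ there are derangements of both signs, and $d=2$ if and only if $d^*=2$. This leaves $d=d^*\in\{2,3\}$, with a coset of opposite signs. We consider the three remaining cases in turn.

\smallskip
{\it Case 1: $d=d^*=2$, with a coset of opposite signs.} Here $S$ is a smooth quadric. The product of the two signs is the quadratic character of its discriminant, so the signs are always opposite. For a general pair of rational points $P,P'$ of $S$, we get $\Phi(PP')=u(P)+u(P')$. If $u$ had two values, then $f$ would take three distinct values in arithmetic progression. This is impossible, since $f\in\{-\rho,0,1-\rho\}$ and $\rho\ne\frac12$. So $u$ has a single value, and so does $v$. Then $f$ takes both of the values $\pm(\bar u-\bar v)$, and no others. As $f\neq0$, this again forces $\rho=\frac12$, a contradiction.

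\smallskip
{\it Case 2: $\{d,d^*\}=\{3,4\}$ and $Q=\Sym(3)$.} We may assume that $d=4$. The permutation of the dual sheets is then the image of the permutation of the sheets under $\Sym(4)\to\Sym(3)$. In any coset, choose an element that induces a $3$-cycle on the sheets. It fixes one sheet $r$ and no dual sheet. Multiplying it by the elements in Lemma~\ref{two} changes neither permutation and produces every value of $u$ at $r$. By (a), every coset is active and $u$ has the single value $\kappa>0$.

Now let $\gamma\in\Gamma^1$ induce a transposition on the sheets. It fixes one dual sheet $s$, where it gives a value $v_s$ of $v$. Then $\Phi(\gamma)=2\kappa+v_s>\kappa$, so $2\kappa+v_s=\kappa+1$. Choose a conjugate $\tau'$ of $\tau$ that induces the same transposition. It acts trivially on the fibre over $s$. Hence
\[
\Phi(\gamma\tau')\ge4\kappa+v_s=3\kappa+1>\kappa+1,
\]
contrary to \eqref{values}.

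\smallskip
{\it Case 3: $d=d^*=3$ and $|Q|=2$, with a coset of opposite signs.} Choose $\gamma$ in this coset inducing a transposition on the sheets and a $3$-cycle on the dual sheets. Let $r$ be its fixed sheet. Choose $\sigma\in N$ inducing a $3$-cycle on the sheets and the identity on the dual sheets. Let $\beta$ be as in Lemma~\ref{two} for the two sheets other than $r$, with prescribed action on the fibre over $\sigma^{-1}(r)$. The commutator $\sigma\beta\sigma^{-1}\beta^{-1}$ fixes all sheets and all dual sheets. As $\beta$ varies, the commutator induces every element of the geometric monodromy group on the fibre over $r$. Multiplying $\gamma$ by these commutators shows that $\Phi$ takes every value of $u$ on the coset.

By (a) and its dual, the coset is active and both $u$ and $v$ have the single value $\kappa$. An element with opposite signs fixes one or four of the six sheets and dual sheets, and both possibilities occur in the coset. Thus $\{\kappa,4\kappa\}=\{\kappa,\kappa+1\}$. This gives $\kappa=\frac13$, $\mu=\frac23$ and $\rho=\frac13$.

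By \eqref{values}, the function $\Phi$ now has no zero. A coset of equal signs would contain a pair of $3$-cycles, so there is no such coset. Therefore all cosets are active, and Lemma~\ref{active} gives $\chi=\Phi-\frac13$ on all but $o(q^4)$ lines.
\end{proof}

\subsection{The cubic surface}

\begin{lemma}\label{form}
We have $q\equiv2\pmod3$, and after a projectivity $\cl$ differs from $\cf_q$ in $o(q^4)$ lines.
\end{lemma}

\begin{proof}
By Lemma~\ref{tame} and Result~\ref{cubic}, the surface $S$ is equivalent to $X_1X_2X_3=X_0^3$ over the algebraic closure of $F$. The Galois group of $F$ preserves the plane $X_0=0$, which contains the three lines. It also permutes the tangent planes $X_i=0$ along these lines. So $S$ has an equation $\Nm_{K/F}(X)=\lambda X_0^3$ for a cubic \'etale algebra $K$ over $F$.

Call a line {\it transversal} if it is transversal to $S$ and its pencil of planes is transversal to $S^\vee$. On the open set of transversal lines, the product of the two signs is the Frobenius element of an \'etale double cover. It equals $-1$ on general rational lines. By Result~\ref{def}(iii), the cover is geometrically trivial, so the product is $-1$ on every rational transversal line. Hence on every such line
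\begin{equation}\label{mod3}
\#\{\text{rational points of }S\}+\#\{\text{rational planes of }S^\vee\}\equiv1\pmod3.
\end{equation}

Suppose that $K$ is not a field. Then one of the three lines, say $m:X_3=X_0=0$, is rational. Let $S^\circ$ be the set of rational points of $S$ with $X_0\ne0$, and let $S^{*\circ}$ be the set of rational planes of $S^\vee$ with $\xi_0\ne0$. Put
\[
n^\circ=R\mathbf 1_{S^\circ}+R^*\mathbf 1_{S^{*\circ}},\qquad e=\chi-(n^\circ-1)/3.
\]
The function $e$ is bounded and has degree one. By Proposition~\ref{struct}, $\E e^2=o(1)$. Its weights are $\omega=w-w_0$ and $\omega^*=w^*-w_0^*$, where $w_0,w_0^*$ are the weights of $n^\circ/3$. In particular, $\|\omega\|^2=o(q^2)$.

All but two of the planes through $m$ meet $S$ in $m$ and a smooth conic, and none of them is in $S^{*\circ}$. For all but at most two points of $m$, the planes of $S^\vee$ through the point form an irreducible cuspidal cubic. No point of $m$ is in $S^\circ$. By \eqref{w0} and its dual, the weights $w_0$ and $w_0^*$ are $O(q^{-1/2})$ at the points and planes incident with $m$, apart from $O(1)$ exceptions where they are $O(1)$. Together with \eqref{key}, this shows that $R(\omega^2)+R^*(\omega^{*2})$ is bounded at $m$. Applying \eqref{complex} to $e-\E e$ gives
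\[
\sum_{\ell\sim m}e(\ell)^2=o(q^3).
\]
However, a general line $\ell$ meeting $m$ is transversal. It has one point of $S$ with $X_0=0$, and lies in no plane of $S^\vee$ with $\xi_0=0$. By \eqref{mod3} we have $n^\circ(\ell)\equiv0\pmod3$, so $|e(\ell)|\ge\frac13$. This holds for $(1+o(1))q^3$ lines, a contradiction.

Thus $K$ is a field. Its norm is surjective, so we may take $\lambda=1$. Consider a rational line through $O=(0:1)$. It meets $S$ in the roots of $bt^3-1$ for some $b\ne0$, and this polynomial has discriminant $-27b^2$. The planes of $S^\vee$ through the line are given by $\xi_0=\Nm(\xi)=0$. There are three of them, and the Frobenius permutes them cyclically. So the line is transversal, and the permutation of its sheets must be odd. Hence $-3$ is a nonsquare, that is, $q\equiv2\pmod3$.

We have now reached the configuration of Section~\ref{sec:F}. On general lines $\Phi=n/3$, so the last assertion follows from Propositions~\ref{geom} and~\ref{struct}.
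\end{proof}

It remains to remove the error of $o(q^4)$ lines. The next proposition makes no assumption of definability. Its proof is given in the Appendix.

\begin{proposition}\label{rigid}
Let $\cl$ and $\cl'$ be sequences of Cameron-Liebler line classes, with $q\to\infty$, whose densities have a common limit $\rho\ne\frac12$. Suppose that $0<|\cl\triangle\cl'|=o(q^4)$. Then there is a point or a plane such that the proportions of its lines belonging to $\cl$ and to $\cl'$ differ by $1-o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply the projectivity from Lemma~\ref{form}. Form $\cl'$ from $\cf_q$ as follows. Add all lines through $O$ if more than half of them are in $\cl$, and add all lines in $\pi_\infty$ if more than half of them are in $\cl$. By Proposition~\ref{geom}, $\cl'$ is a disjoint union of Cameron-Liebler line classes, so it is such a class itself. We have $|\cl\triangle\cl'|=o(q^4)$, and $\cl\ne\cl'$ because $\cl$ is a counterexample.

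Proposition~\ref{rigid} now provides a point or a plane at which the two proportions differ by $1-o(1)$. It is not $O$ or $\pi_\infty$, by the choice of $\cl'$. It is not any other point or plane, by Lemma~\ref{stars}. This contradiction proves the theorem.
\end{proof}

\section{Concluding Remarks}

We have shown that, in large characteristic, the family of \cite{FMRXZ} is the only nontrivial algebraic family whose density stays below $\frac12$, up to adding trivial classes. Within this range of constructions the lower bound $x\ge(q+1)^2/3$ is therefore exact for $x\le(\frac12-\varepsilon)q^2$, and the condition $q\equiv2\pmod3$ is necessary. Any further example in that range must differ from every set of bounded complexity in a positive proportion of all lines.

Three questions remain open. The first is whether hypotheses (A) and (B) can be dropped. They were used only in Lemma~\ref{tame}, so it would be enough to prove that lemma for arbitrary classes. The second concerns fields of fixed characteristic. There different surfaces can have the same tangent lines, and the separation argument of Section~4.2 fails. The third concerns density $\frac12$, where the coefficient of $\chi$ in \eqref{key} vanishes and our method gives no classification. We also note that the constants $\delta$ and $p_0$ come from a compactness argument, and we have no explicit values for them.

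\section*{Appendix: Proof of Proposition~\ref{rigid}}

Let $\chi,\chi'$ be the characteristic functions of the two classes, and let $w,w'$ be their weights on points. Put $c=1-2\rho$. The function $e=\chi-\chi'$ has degree one and is not constant. Its weights $\omega=w-w'$ and $\omega^*$ are at most $1+o(1)$ in absolute value. By \eqref{var},
\[
0<\|\omega\|^2=\|\omega^*\|^2\le q^{-2}|\cl\triangle\cl'|=o(q^2).
\]

By \eqref{key} and the Cauchy-Schwarz inequality, $|R(w^2-w'^2)|\le3R(\omega^2)^{1/2}$ on every line, and dually. Subtracting the identities \eqref{key} for the two classes therefore gives
\[
|c|-o(1)\le3R(\omega^2)^{1/2}+3R^*(\omega^{*2})^{1/2}\quad\text{on }\cl\triangle\cl'.
\]
So on each line of $\cl\triangle\cl'$, one of $R(\omega^2)$ and $R^*(\omega^{*2})$ is at least $c^2/40$. Both functions have mean $o(1)$. By \eqref{var} and Chebyshev's inequality, there is a constant $C$, depending only on $c$, such that
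\[
\|\omega\|^2\le q^{-2}|\cl\triangle\cl'|\le C\Big(\sum\omega^4+\sum\omega^{*4}\Big).
\]

Fix $\theta>0$ with $4C\theta^2\le1$. Let $U$ be the set of points with $|\omega|\ge\theta$, and let $U^*$ be the set of planes with $|\omega^*|\ge\theta$. The points and planes outside these sets contribute at most $\frac12\|\omega\|^2$ to the right side. Hence $\|\omega\|^2=O(|U|+|U^*|)$. By duality we may assume that $|U|\ge|U^*|$. Then
\[
U\ne\emptyset,\qquad \|\omega^*\|^2=O(|U|),\qquad |U|\le\theta^{-2}\|\omega\|^2=o(q^2).
\]

Put $k(\pi)=|U\cap\pi|$ and $I=\sum_\pi k(\pi)\omega^*(\pi)^2$. By \eqref{key}, we have $R^*(\omega^{*2})\le5$ on every line. Summing over the ordered pairs of distinct points of $U$ gives
\[
\sum_\pi k(\pi)(k(\pi)-1)\omega^*(\pi)^2\le5|U|^2.
\]
The Cauchy-Schwarz inequality now yields $I^2\le\|\omega^*\|^2(I+5|U|^2)$, so $I=O(|U|^{3/2})$. Consequently some $P\in U$ satisfies
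\[
\sum_{\pi\ni P}\omega^*(\pi)^2=O(|U|^{1/2})=o(q).
\]

By the dual of \eqref{plane}, applied to $e-\E e$, the variance of $e$ over the lines through $P$ is $o(1)$. Its mean over these lines is $\omega(P)+o(1)$, which has absolute value at least $\theta-o(1)$. Since $e$ takes only the values $0$ and $\pm1$, this mean is $\pm1+o(1)$. The point $P$ has the required property. \qed

\end{document}
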